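\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ED}{\mathsf{ED}}
\newcommand{\Ham}{\mathsf{HAM}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\occ}{\mathit{occ}}

\title{A short proof of the pointer-machine lower bound\\ for indexing with mismatches and differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dictionary look-up with $k$ mismatches, a set of strings of length $d$ and total length $n$ is stored so that the $\occ$ strings within Hamming distance $k$ of a query can be listed quickly. Cohen-Addad, Feuilloley, and Starikovskaya proved that on a pointer machine, for even $\frac{8}{\sqrt3}\sqrt{\log n}\le k=o(\log n)$, query time $\Oh(d+(\frac{\log n}{k})^k+\occ)$ forces the space to exceed $n$ by a factor exponential in $k$.

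We give a short, self-contained proof of their theorem. The dictionary is a greedily chosen family of strings with $2k$ ones, and the queries are all strings with $k$ ones. A match is then a containment of sets, and each quantity in the proof is a single binomial coefficient.

The proof yields a stronger statement: for all $2\sqrt{\log n}\le k=o(\log n)$, even query time $\Oh(n^{1/5}+\occ)$ requires $\Omega(2^{k/5}n)$ space. The same instance gives this bound for the edit distance, and for text indexing under either distance.
\end{abstract}

\section{Introduction}
An index for a text, or for a dictionary of strings, should find the stored strings that resemble a query without examining all of them. Resemblance is usually measured by the Hamming distance $\Ham$, which counts substitutions (\emph{mismatches}), or by the edit distance $\ED$, which counts substitutions, insertions, and deletions (\emph{differences}). When $k$ errors are tolerated, the known worst-case indexes pay a factor exponential in $k$, in their size or in their query time.

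Cohen-Addad, Feuilloley, and Starikovskaya~\cite{CFS19} showed that a pointer machine cannot avoid such a factor. Their main theorem concerns dictionary look-up with mismatches, and they derive their other pointer-machine bounds from it. Its proof samples a random dictionary, establishes concentration for the output size of every query, and bounds the intersection of two Hamming balls by optimising a sum of products of binomial coefficients over several parameters. It then appeals to a theorem on geometric stabbing.

\paragraph*{Our results.}
We prove this theorem without any of those steps, and with a weaker assumption on the query time (Theorem~\ref{th:main}). The proof uses one counting argument about paths in a graph and one greedy choice of sets. Its only outside ingredient is the estimate $(x/j)^j\le\binom xj\le(ex/j)^j$. The other pointer-machine bounds of~\cite{CFS19} follow from the same instance, and so does a bound for text indexing with differences; see Fig.~\ref{fig:summary}. We do not revisit the results of~\cite{CFS19} that are conditional on the Strong Exponential Time Hypothesis.

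\begin{figure}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Problem} & \textbf{Query time in \cite{CFS19}} & \textbf{Query time here}\\
\hline
Dictionary, mismatches & $\Oh(d+(\frac{\log n}{k})^k+\occ)$ & $\Oh(n^{1/5}+\occ)$, Theorem~\ref{th:main}\\
Dictionary, differences & $\Oh(\frac{d}{\log d}+(\frac{\log n}{2k})^k+\occ)$ & $\Oh(n^{1/5}+\occ)$, Corollary~\ref{cor:dictED}\\
Text, mismatches & $\Oh(d+(\frac{\log n}{2k})^k+\occ)$ & $\Oh(n^{1/5}+\occ)$, Corollary~\ref{cor:text}\\
Text, differences & --- & $\Oh(n^{1/5}+\occ)$, Corollary~\ref{cor:text}\\
\hline
\end{tabular}
\caption{Query times that force $2^{\Omega(k)}n$ space on a pointer machine. The middle column is for even $\frac{8}{\sqrt3}\sqrt{\log n}\le k=o(\log n)$, and its terms other than $\occ$ are $n^{o(1)}$. The right column is for all $2\sqrt{\log n}\le k=o(\log n)$.}
\label{fig:summary}
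\end{figure}

\subsection{Related work and background.}

\subsubsection{Dictionary look-ups.}
\begin{problem}[Dictionary look-up with $k$ mismatches (differences)]
Store a set of strings of length $d$ and total length at most $n$. On a query string $Q$ of length $d$, list the stored strings whose Hamming (edit) distance to $Q$ is at most $k$.
\end{problem}

We write $\occ(Q)$, or just $\occ$, for the size of the list. For mismatches, the $k$-errata tree of Cole, Gottlieb, and Lewenstein~\cite{CGL04} has size $\Oh(n\log^k n)$ and query time $\Oh(d+\log^k n\log\log n+\occ)$.

The closest predecessor of~\cite{CFS19} is the work of Afshani and Nielsen~\cite{AN16} on queries with $k$ don't care symbols. They proved that for $3\sqrt{\log n}\le k=o(\log n/\log\log n)$, a pointer machine with query time $\Oh(2^{k/2}+d+\occ)$ needs $n^{1+\Omega(1/\log k)}$ space. That bound and the bound of~\cite{CFS19} both rest on a randomised construction and on the stabbing theorem of Afshani~\cite{Afshani13}.

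\subsubsection{Text indexing.}
\begin{problem}[Text indexing with $k$ mismatches (differences)]
Store a string $T$ of length $n$. On a query pattern $P$, list the substrings of $T$ whose Hamming (edit) distance to $P$ is at most $k$.
\end{problem}

The $k$-errata tree also solves this problem. For mismatches, Kociumaka and Radoszewski~\cite{KR26} reduced its size to $\Oh(n\log^{k-1}n)$. Bibbens, Borevitz, and McCauley~\cite{BBM26} reached linear space through function inversion; their index is not a pointer machine and spends superconstant time per reported occurrence. Both papers cite~\cite{CFS19} as the known lower bound, and we know of no other proof of it.

\subsection{Our results and techniques.}
We work in Chazelle's version of the pointer machine~\cite{C90}. A data structure is a directed graph with a root and constant out-degree, and each node holds at most one element (a dictionary string, or a substring of the text). A query starts at the root and may follow any pointer out of a node it has already visited. For every element of the answer, it must visit a node holding that element. Space is the number of nodes, time is the number of visited nodes, and everything else is free. In~\cite{CFS19} the graph is taken to be a tree, which is a special case.

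\paragraph*{Pointer-machine lower bounds.}
Two choices make the proof short. First, a dictionary string has exactly $k$ more ones than a query. A match must spend all of its $k$ errors on turning zeros into ones, so matching is the same as set containment. This replaces the analysis of intersecting Hamming balls. Second, we add up the running times of all queries, so only the \emph{total} output size matters. That total is known exactly, however the dictionary is spread over the cube. This removes the need for sampling and concentration, and a greedy dictionary suffices.

The ingredients have the following origins. Lemma~\ref{lem:pointer} is the argument of Chazelle~\cite{C90} and of Chazelle and Rosenberg~\cite{CR96}, in a form that asks for a large average output in place of a large minimum output; see~\cite{AN16,AC23} for the usual form. Lemma~\ref{lem:greedy} is Gilbert's greedy construction of codes~\cite{G52}, applied to sets of a fixed size as in the designs of Nisan and Wigderson~\cite{NW94}. The use of sparse, pairwise distant strings of length $k\,n^{\Theta(1/k)}$ comes from~\cite{CFS19}, and containment between sparse sets also underlies the don't care bound of~\cite{AN16}. Afshani and Cheng~\cite{AC23} earlier simplified the lower bound for simplex range reporting in a similar spirit, by passing to degenerate ranges. Our contribution is the instance that puts these ingredients together.

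\paragraph*{Lower bounds for the edit distance and for text indexing.}
The gap of $k$ ones leaves no room for insertions or deletions either. Our binary instance is therefore hard for the edit distance as it stands, whereas~\cite{CFS19} passes through a ``stoppers transform'' and a growing alphabet. For text indexing we follow~\cite{CFS19} in concatenating the dictionary strings with gaps between them. For our instance the gap can be a run of a single new symbol.

\section{Lower bounds for dictionary look-up}\label{sec:dict}
Throughout, logarithms are binary, $k=k(n)$ is an integer, and $n$ is sufficiently large.

\subsection{Theorem and proof outline.}
\begin{theorem}\label{th:main}
Let $2\sqrt{\log n}\le k=o(\log n)$. There are $d=n^{o(1)}$ and a dictionary of $\lfloor n/d\rfloor$ strings in $\{0,1\}^d$ on which every pointer-machine data structure for dictionary look-up with $k$ mismatches that has query time $\Oh(n^{1/5}+\occ)$ uses $\Omega(2^{k/5}n)$ space.
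\end{theorem}

The main theorem of~\cite{CFS19} states that for even $\frac{8}{\sqrt3}\sqrt{\log n}\le k=o(\log n)$ and a suitable $d$, query time $\Oh(d+(\frac{\log n}{k})^k+\occ)$ on binary strings requires $\Omega(c^{k/16}n)$ space for a constant $c>2$. Theorem~\ref{th:main} implies it with $c=2^{16/5}$. Indeed, $\frac{8}{\sqrt3}>2$ and $d=n^{o(1)}$, and since $h=\frac{\log n}{k}$ tends to infinity, also $h^k=n^{(\log h)/h}=n^{o(1)}$.

We first show that a pointer machine needs much space if the total output is large and no two elements are often reported together. We then define queries $\Q$ and a dictionary $\D$ with these two properties.

\subsection{Reporting lower bound.}
\begin{lemma}\label{lem:pointer}
Let $\Q$ be a finite set of queries, let $N=\sum_{Q\in\Q}\occ(Q)$, and let $g\ge1$ and $\lambda>0$. Suppose that
\begin{enumerate}
\item $N\ge 2g|\Q|$, and
\item any two distinct elements are reported together by at most $\lambda$ queries of $\Q$.
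\end{enumerate}
Then a pointer-machine data structure with query time $\Oh(g+\occ)$ uses $\Omega(N/\lambda)$ space.
\end{lemma}

\begin{proof}
Let the structure have $s$ nodes and out-degree at most $b$, and let each query $Q$ visit at most $a(g+\occ(Q))$ nodes, where $a$ and $b$ are integer constants.

The pointers by which $Q$ first reaches its nodes form a rooted tree. Mark one node of this tree for each reported element, and join every marked node to the next one in depth-first order by the path between them in the tree. This gives at least $\occ(Q)-1$ paths. Their total length is at most that of the depth-first tour, which is less than $2a(g+\occ(Q))$.

Summing over $\Q$ and using the first condition, we get at least $N-|\Q|\ge N/2$ paths, counted with multiplicity, of total length at most $2a(g|\Q|+N)\le3aN$. At most $N/4$ of them are longer than $12a$, so at least $N/4$ are \emph{short}, meaning of length at most $12a$.

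A short path is determined by its highest node and by two sequences of at most $12a$ pointers to follow from that node. Hence there are at most $s(b+1)^{24a}$ distinct short paths. Each arises at most once per query, and only from queries that report the two distinct elements held at its ends. By the second condition, $N/4\le\lambda s(b+1)^{24a}$.
\end{proof}

\subsection{Definitions of \texorpdfstring{$\Q$}{Q} and of the parameters.}
Set
\[
d=\bigl\lceil k\,n^{3/(4k)}\bigr\rceil\qquad\text{and}\qquad m=\lfloor n/d\rfloor .
\]
We identify a string in $\{0,1\}^d$ with the set of positions of its ones. The set $\Q$ consists of all $k$-element subsets of $\{1,\dots,d\}$, and the dictionary will consist of $m$ subsets with $2k$ elements each. If $|Q|=k$ and $|S|=2k$, then $\Ham(Q,S)=k+2|Q\setminus S|$, and so
\begin{equation}\label{eq:contain}
\Ham(Q,S)\le k\iff Q\subseteq S .
\end{equation}

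\begin{fact}\label{fact:sizes}
We have $d=\Oh(2^{k/5})=n^{o(1)}$, and $\binom dj=n^{3j/(4k)+o(1)}$ for all integers $k/3\le j\le2k$.
\end{fact}

\begin{proof}
Since $\log n\le k^2/4$, we have $d\le\lceil k\,2^{3k/16}\rceil=\Oh(2^{k/5})$. Since $k=o(\log n)$, every factor $2^{\pm\Oh(k)}$ is $n^{o(1)}$, and $d/k$ tends to infinity. The second claim now follows from $(d/j)^j\le\binom dj\le(ed/j)^j$ and $d/j=\Theta(n^{3/(4k)})$.
\end{proof}

\subsection{Definition of \texorpdfstring{$\D$}{D}.}
\begin{lemma}\label{lem:greedy}
There is a family $\D$ of $m$ subsets of $\{1,\dots,d\}$, each of size $2k$, any two of which have at most $3k/2$ elements in common.
\end{lemma}

\begin{proof}
Start with all $\binom{d}{2k}=n^{3/2+o(1)}$ sets of size $2k$. Repeatedly put a remaining set $S$ into $\D$, and discard every set that has more than $3k/2$ elements in common with $S$. A discarded set is the union of a subset of $S$ and a set of size $\lfloor k/2\rfloor$, so one step discards at most $2^{2k}\binom{d}{\lfloor k/2\rfloor}\le n^{3/8+o(1)}$ sets. Thus $m\le n$ steps discard at most $n^{11/8+o(1)}$ sets, and the supply does not run out.
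\end{proof}

\subsection{Wrapping up.}\label{sec:wrap}
\begin{proof}[Proof of Theorem~\ref{th:main}]
We apply Lemma~\ref{lem:pointer} to the dictionary $\D$ and the queries $\Q$, with $g=n^{1/5}$.

By~\eqref{eq:contain}, each dictionary string is reported by exactly $\binom{2k}{k}$ queries. Hence $N=m\binom{2k}{k}\ge n^{1-o(1)}$, whereas $2g|\Q|=2n^{1/5}\binom dk=n^{19/20+o(1)}$. This gives the first condition.

Two distinct strings $S,S'\in\D$ are reported together exactly by the $k$-element subsets of $S\cap S'$. As $|S\cap S'|\le\frac34\cdot2k$, the number of these is
\[
\binom{|S\cap S'|}{k}\le\Bigl(\frac34\Bigr)^{k}\binom{2k}{k}=:\lambda .
\]
(The left side is zero if $|S\cap S'|<k$. Otherwise, use $\frac{|S\cap S'|-i}{2k-i}\le\frac34$ for $0\le i<k$.) This gives the second condition.

The space is therefore $\Omega(N/\lambda)=\Omega(m(4/3)^k)$. Since $4/3>2^{2/5}$ and $m=\Omega(n/d)=\Omega(n/2^{k/5})$, this is $\Omega(2^{k/5}n)$.
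\end{proof}

\begin{remark}
As in~\cite{CFS19}, it matters that the query time is linear in $\occ$. In this model a balanced binary tree on the dictionary has linear size and reaches any answer in $\Oh((1+\occ)\log n)$ steps.
\end{remark}

\subsection{Dictionary look-up with differences.}
The following fact holds over any alphabet that contains $0$ and $1$.

\begin{fact}\label{fact:edits}
Suppose that $B$ has $k$ more ones and $k$ fewer zeros than $A$. A sequence of at most $k$ edits that turns $A$ into $B$ consists of exactly $k$ substitutions of a one for a zero.
\end{fact}

\begin{proof}
The number of ones minus the number of zeros must grow by $2k$. One edit increases it by at most $2$, with equality only when a one is substituted for a zero.
\end{proof}

\begin{corollary}\label{cor:dictED}
Theorem~\ref{th:main} also holds for dictionary look-up with $k$ differences.
\end{corollary}

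\begin{proof}
Let $Q\in\Q$ and $S\in\D$. If $\ED(Q,S)\le k$, then $Q\subseteq S$ by Fact~\ref{fact:edits}. If $Q\subseteq S$, then $\ED(Q,S)\le\Ham(Q,S)=k$. So every query in $\Q$ has the same answer under both distances.
\end{proof}

\section{Lower bounds for text indexing}
Keep $k$, $d$, and $\Q$ as in Section~\ref{sec:dict}, and take $m'=\lfloor n/(3d)\rfloor$ distinct strings $S_1,\dots,S_{m'}$ from $\D$. Let $G=\#^{k+1}$, where $\#$ is a new symbol. The string $GS_1GS_2\cdots GS_{m'}G$ has length at most $n$. Pad it on the right with $\#$ to obtain a text $T$ of length $n$. The patterns are the strings $GQG$ for $Q\in\Q$.

\begin{lemma}\label{lem:text}
For $Q\in\Q$, the substrings of $T$ within distance $k$ of $GQG$ are exactly the strings $GS_iG$ with $Q\subseteq S_i$. This holds for both the Hamming and the edit distance.
\end{lemma}

\begin{proof}
These strings are at Hamming distance $k$ from $GQG$. Since $\ED\le\Ham$, it remains to show that every substring $W$ of $T$ with $\ED(GQG,W)\le k$ is one of them.

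Fix at most $k$ edits that turn $GQG$ into $W$. Each of the two copies of $G$ contains a symbol that no edit touches. Let $A$ and $B$ be the parts of $GQG$ and of $W$ between two such symbols, one from each copy. Then $A$ is $Q$ surrounded by symbols $\#$, and $B$ consists of symbols $\#$ and some number $t$ of whole dictionary strings. So $A$ contains $d$ binary symbols and $B$ contains $td$ of them. As $d>k$, we must have $t=1$.

By Fact~\ref{fact:edits}, turning $A$ into $B$ takes all $k$ edits, and each of them replaces a zero of $Q$ by a one. Hence $W=GS_iG$ for some $S_i\supseteq Q$.
\end{proof}

\begin{corollary}\label{cor:text}
Let $2\sqrt{\log n}\le k=o(\log n)$. There is a text in $\{0,1,\#\}^n$ on which every pointer-machine index for $k$ mismatches, or for $k$ differences, that answers patterns $P$ in time $\Oh(|P|+n^{1/5}+\occ)$ uses $\Omega(2^{k/5}n)$ space.
\end{corollary}

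\begin{proof}
Our patterns have length $d+2k+2=n^{o(1)}$, and each string $GS_iG$ occurs in $T$ exactly once. By Lemma~\ref{lem:text}, an index for $T$ answers the queries $\Q$ on the dictionary $\{S_1,\dots,S_{m'}\}$ in time $\Oh(n^{1/5}+\occ)$, with $GS_iG$ standing for $S_i$. The argument of Section~\ref{sec:wrap} applies unchanged with $m'=\Theta(n/d)$ in place of $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Afshani13}
P.~Afshani.
Improved pointer machine and I/O lower bounds for simplex range reporting and related problems.
\emph{Int. J. Comput. Geom. Appl.}, 23(4--5):233--251, 2013.

\bibitem{AC23}
P.~Afshani and P.~Cheng.
An optimal lower bound for simplex range reporting.
In \emph{Proc. SOSA}, 2023. arXiv:2210.14736.

\bibitem{AN16}
P.~Afshani and J.~S. Nielsen.
Data structure lower bounds for document indexing problems.
In \emph{Proc. ICALP}, 2016. arXiv:1604.06264.

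\bibitem{BBM26}
J.~Bibbens, L.~Borevitz, and S.~McCauley.
Space-efficient text indexing with mismatches using function inversion.
arXiv:2604.01307, 2026.

\bibitem{C90}
B.~Chazelle.
Lower bounds for orthogonal range searching: I. The reporting case.
\emph{J. ACM}, 37(2):200--212, 1990.

\bibitem{CR96}
B.~Chazelle and B.~Rosenberg.
Simplex range reporting on a pointer machine.
\emph{Comput. Geom.}, 5:237--247, 1996.

\bibitem{CFS19}
V.~Cohen-Addad, L.~Feuilloley, and T.~Starikovskaya.
Lower bounds for text indexing with mismatches and differences.
In \emph{Proc. SODA}, 2019. arXiv:1812.09120.

\bibitem{CGL04}
R.~Cole, L.-A. Gottlieb, and M.~Lewenstein.
Dictionary matching and indexing with errors and don't cares.
In \emph{Proc. STOC}, pages 91--100, 2004.

\bibitem{G52}
E.~N. Gilbert.
A comparison of signalling alphabets.
\emph{Bell Syst. Tech. J.}, 31(3):504--522, 1952.

\bibitem{KR26}
T.~Kociumaka and J.~Radoszewski.
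Space-efficient $k$-mismatch text indexes.
In \emph{Proc. SODA}, 2026. arXiv:2510.26264.

\bibitem{NW94}
N.~Nisan and A.~Wigderson.
Hardness vs randomness.
\emph{J. Comput. Syst. Sci.}, 49(2):149--167, 1994.

\end{thebibliography}
\end{document}
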